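\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{EL}{Theorem (Elling--Liu)}

\begin{document}

\title[A short proof of the ellipticity principle]{A short proof of the ellipticity principle for self-similar potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Elling--Liu ellipticity principle for self-similar polytropic potential flow, in every dimension $d\ge2$ and for every exponent $\gamma>-1$. The proof derives, in a few lines, an exact equation for the square of the pseudo-Mach number $L$. Its source term is at least $2(d-1)$ wherever $L\le1$. The conclusion is stronger than the original: the second alternative of the Elling--Liu dichotomy always holds, with an explicit constant depending only on $\gamma$. A short additional argument extends the result from $C^3$ to $C^2$ solutions.
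\end{abstract}

\maketitle

\section{Introduction}

Self-similar potential flow of a polytropic gas in an open set $\Omega\subset\R^d$ is described by a pseudo-potential $\chi=\chi(\xi)$ satisfying
\begin{equation}\label{eq:chi}
c^2\Delta\chi-\chi_i\chi_j\chi_{ij}=|\nabla\chi|^2-dc^2 .
\end{equation}
Subscripts denote partial derivatives, superscripts on vectors and matrices denote components, and repeated indices are summed. The sound speed $c$ is given by
\begin{equation}\label{eq:c}
c^2=C-(\gamma-1)\bigl(\chi+\tfrac12|\nabla\chi|^2\bigr)
\end{equation}
with a constant $C$. This includes the isothermal case $\gamma=1$. We consider only flows with positive density, so $c>0$. The \emph{pseudo-Mach number} is $L=|\nabla\chi|/c$. The equation is elliptic where $L<1$, parabolic where $L=1$, and hyperbolic where $L>1$.

\subsection*{Previous results}
The ellipticity principle is Theorem~1 of \cite{EL}.

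\begin{EL}
Let $d\ge2$ and $\gamma>-1$, and let $\Omega\subset\R^d$ be open and bounded. There is $\delta>0$ with the following property. Let $\hat c>0$, let $b\in C^2(\Omega)$ satisfy
\begin{equation}\label{eq:b}
|\nabla b|\le\delta/\hat c,\qquad \|\nabla^2b\|\le\delta/\hat c^2,
\end{equation}
and let $\chi\in C^3(\Omega)$ solve \eqref{eq:chi}--\eqref{eq:c} with $L\le1$ and $0<c\le\hat c$. Then either $L^2\le1-\delta$, or $L^2+b$ does not attain its maximum in $\Omega$.
\end{EL}

We take $\|\cdot\|$ to be the operator norm. Another matrix norm would change $\delta$ by at most a factor depending on $d$.

The principle excludes sonic points in the interior of an elliptic region. It is used in the constructions of supersonic flow onto a wedge \cite{EL2,BCF} and of regular shock reflection \cite{CF}. For $d=2$ and the exponents considered there, Chen and Feldman \cite[Chapter~5]{CF} extended it beyond the nearly sonic range; see also \cite[Appendix~C]{BCF}. In their version, if $\hat c\ge1$ and $|\nabla b|+\hat c\,\|\nabla^2b\|\le\varepsilon/\hat c$, then either $L^2\le C_0\varepsilon$ or $L^2+b$ does not attain its maximum. As noted in \cite{EL}, the classical gradient maximum principles \cite[Chapter~15]{GT} give a maximum principle for $L$ when $\gamma=1$, but do not cover $\gamma\ne1$.

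As far as I know, the existing proofs follow the coordinate computation of \cite{EL}. That computation rotates the axes so that $\nabla\chi$ points along the first axis at the maximum point, and solves the first-order conditions for the entries $\chi_{1j}$. It then expands the second derivatives of the quotient $|\nabla\chi|^2/c^2$ to bound $\chi_{111}$ and $\chi_{1jj}$ separately, and minimizes $\sum_{j>1}\chi_{jj}^2$ under a constraint. Finally it expands the derivative of \eqref{eq:chi} and reaches a contradiction, tracking $O(\delta)$ errors around $L=1$ throughout.

\subsection*{What is new}
We give a shorter proof of a stronger statement. For $\gamma>-1$ put
\begin{equation}\label{eq:delta}
\sigma=\min\{2,\gamma+1\},\qquad K=2|\gamma|+|\gamma-1|,\qquad \delta=\frac{\sigma}{2K}.
\end{equation}
Since $K\ge\gamma+1\ge\sigma>0$, we have $0<\delta\le\frac12$. For $\gamma\ge1$, the constant is $\delta=1/(3\gamma-1)$.

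\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\gamma>-1$, and let $\Omega\subset\R^d$ be open. Let $\chi\in C^3(\Omega)$ solve \eqref{eq:chi}--\eqref{eq:c} with $L\le1$ and $0<c\le\hat c$. If $b\in C^2(\Omega)$ satisfies \eqref{eq:b} with $\delta$ given by \eqref{eq:delta}, then $L^2+b$ has no local maximum in $\Omega$.
\end{theorem}

Thus the second alternative of the Elling--Liu theorem always holds, and $\delta$ depends on neither $\Omega$ nor $d$. The Chen--Feldman version also follows, in all dimensions, with $C_0=1/\delta$. Indeed, Theorem~\ref{thm:main} applies if $\varepsilon\le\delta$, and otherwise $L^2\le1\le\varepsilon/\delta$.

The idea of examining a maximum point of $L^2+b$ is due to Elling and Liu. Deriving a differential inequality for a function of the gradient is Bernstein's classical method. The new ingredient is the exact identity \eqref{eq:key} and the way it is obtained. We write the gradient of $L^2$ as one vector relation, \eqref{eq:vec}. Equation \eqref{eq:chi} turns the component of this relation along the flow into a formula for $\Delta\chi$. Differentiating the two relations and subtracting cancels the third derivatives of $\chi$ in one step. No adapted coordinates, estimates of individual derivatives, minimization, or expansion near $L=1$ are needed.

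Section~\ref{sec:proof} contains the entire proof and uses only calculus. Section~\ref{sec:more} gives supplements that the proof does not need.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
\begin{gather*}
u=\nabla\chi,\qquad H=\nabla^2\chi+I,\qquad T=\tr H,\qquad w=Hu,\\
m=L^2=|u|^2/c^2,\qquad k=\gamma-1,\qquad s=2+km,
\end{gather*}
and let $|H|^2=H^{ij}H^{ij}$. Define
\[
a=c^2I-u\otimes u,\qquad \cA f=a^{ij}f_{ij}=c^2\Delta f-u^iu^jf_{ij}.
\]
Equation \eqref{eq:chi} and the gradient of \eqref{eq:c} read
\begin{equation}\label{eq:flow}
c^2T=u\cdot w,\qquad \nabla (c^2)=-kw .
\end{equation}
Since $\nabla u=H-I$ and $\partial_iH^{ij}=T_j$, the product rule gives
\begin{equation}\label{eq:calc}
(u\cdot\nabla)u=\tfrac12\nabla|u|^2=w-u,\qquad
\dv u=T-d,\qquad
\dv w=u\cdot\nabla T+|H|^2-T.
\end{equation}

\subsection*{Step 1: an equation for $m$}
The gradient of $|u|^2=c^2m$ is
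\begin{equation}\label{eq:vec}
sw=c^2\nabla m+2u .
\end{equation}
Take scalar products with $u/c^2$ and with $w/c^2$, and use $u\cdot w=c^2T$:
\begin{align}
sT&=u\cdot\nabla m+2m,\label{eq:u}\\
s|w|^2/c^2&=w\cdot\nabla m+2T.\label{eq:w}
\end{align}
Now take the divergence of \eqref{eq:vec}, and apply $u\cdot\nabla$ to \eqref{eq:u}. By \eqref{eq:flow}, \eqref{eq:calc} and $\nabla s=k\nabla m$, the results are
\begin{align*}
c^2\Delta m&=s\,u\cdot\nabla T+s|H|^2-sT-2T+2d+2k\,w\cdot\nabla m,\\
u^iu^jm_{ij}&=s\,u\cdot\nabla T+(kTu-w-u)\cdot\nabla m .
\end{align*}
Subtract, and substitute for $sT$ from \eqref{eq:u} and for $2T$ from \eqref{eq:w}. This gives
\begin{equation}\label{eq:key}
\boxed{\;\cA m=2(d-m)+s\Bigl(|H|^2-\frac{|w|^2}{c^2}\Bigr)+(2\gamma w-kTu)\cdot\nabla m.\;}
\end{equation}

\subsection*{Step 2: the maximum principle}
Since $0\le m\le1$, we have
\[
a\ge0,\qquad s\ge\sigma>0,\qquad |w|\le c|H|,\qquad |Tu|=\frac{|u\cdot w|\,|u|}{c^2}\le|w|.
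\]
In particular, the middle term on the right of \eqref{eq:key} is nonnegative. Since $\tr a=c^2(d-m)$ and $c\le\hat c$, condition \eqref{eq:b} gives $|\cA b|\le\delta(d-m)$.

At a critical point of $m+b$ we have $c|\nabla m|=c|\nabla b|\le\delta$. Hence \eqref{eq:vec} gives $\sigma|w|\le(2+\delta)c$, and the last term of \eqref{eq:key} has absolute value at most
\[
K|w|\,|\nabla m|\le\frac{K\delta}{\sigma}(2+\delta)=1+\frac\delta2 .
\]
Because $d-m\ge1$ and $\delta\le\frac12$, it follows that
\begin{equation}\label{eq:pos}
\cA(m+b)\ge(2-\delta)(d-m)-1-\frac\delta2\ge\frac14
\qquad\text{wherever }\nabla(m+b)=0.
\end{equation}
At a local maximum of $m+b$ the gradient vanishes and the Hessian is negative semidefinite. Since $a\ge0$, we would have $\cA(m+b)\le0$ there, contradicting \eqref{eq:pos}. \qed

\section{Supplements}\label{sec:more}

\subsection*{Solutions of class $C^2$}
The right side of \eqref{eq:key} contains no third derivatives of $\chi$. This lets us weaken the regularity hypothesis. Standard elliptic regularity does not do so directly, because the equation is allowed to degenerate.

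\begin{proposition}\label{prop:C2}
Theorem~\ref{thm:main} holds for $\chi\in C^2(\Omega)$.
\end{proposition}

\begin{proof}
Now $u,c^2,m,s,a$ are $C^1$ and $H,T,w$ are continuous. Relations \eqref{eq:flow} and \eqref{eq:vec}--\eqref{eq:w} hold pointwise. A first derivative of a continuous function $h$ is a distribution of order at most one. It may therefore be multiplied by any $g\in C^1$, and $(gh)_i=g_ih+gh_i$. With this product, the last formula of \eqref{eq:calc} says
\[
\dv(w-Tu)=|H|^2-T-T(T-d).
\]
This holds for every smooth function $\chi$, whether or not it solves \eqref{eq:chi}. By mollification it holds in distributions for every $C^2$ function. So Step~1 is valid in distributions. By \eqref{eq:key}, the distribution $\cA m$ is a continuous function, and the pointwise estimate \eqref{eq:pos} follows as before.

Suppose that $m+b$ has a local maximum at $\xi_0$. Then $f=m+b-|\xi-\xi_0|^4$ has a strict local maximum there. The distribution
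\[
F=\dv(a\nabla f)=\cA f+(\partial_ia^{ij})f_j
\]
is a continuous function, and $F(\xi_0)\ge\frac14$ by \eqref{eq:pos}. Choose a small closed ball $B\subset\Omega$ centered at $\xi_0$, and a number $t$, such that $F>0$ on $B$ and $\max_{\partial B}f<t<f(\xi_0)$. On $B$, the function $(f-t)_+^2$ is $C^1$ and vanishes near $\partial B$. Using it as a test function gives the contradiction
\[
0<\int_BF\,(f-t)_+^2=-2\int_B(f-t)_+\,a^{ij}f_if_j\le0.\qedhere
\]
\end{proof}

In the two corollaries below, $d\ge2$, $\gamma>-1$, and $\delta$ is given by \eqref{eq:delta}.

\subsection*{An explicit ellipticity bound}

\begin{corollary}
Let $\chi\in C^2(\Omega)$ solve \eqref{eq:chi}--\eqref{eq:c} with $L\le1$ and $0<c\le\hat c$. On every ball $B_R(\xi_0)\subset\Omega$ with $R\le\hat c$,
\[
1-L^2(\xi)\ge\frac{\delta}{2}\cdot\frac{R^2-|\xi-\xi_0|^2}{\hat c^2}.
\]
In particular, $L<1$ throughout $\Omega$.
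\end{corollary}

\begin{proof}
The function $b=-\delta|\xi-\xi_0|^2/(2\hat c^2)$ satisfies \eqref{eq:b} on $B_R(\xi_0)$. For $r<R$, the maximum of $L^2+b$ over $\overline{B_r(\xi_0)}$ is therefore attained on the boundary, where it is at most $1-\delta r^2/(2\hat c^2)$. Let $r\uparrow R$.
\end{proof}

The bound is sharp up to the factor $\delta/2$. The uniform flow $\chi=\text{const}-|\xi|^2/2$ has constant sound speed $c$, and with $R=\hat c=c$ it satisfies $1-L^2=(R^2-|\xi|^2)/\hat c^2$.

\subsection*{Straight walls}
The next statement contains Theorem~2 of \cite{EL}. We use the same reflection. By Proposition~\ref{prop:C2}, we no longer need to differentiate the equation on the wall to match third derivatives.

\begin{corollary}
Let $U$ be an open ball centered on $\{\xi^1=0\}$. Put $U^+=U\cap\{\xi^1\ge0\}$ and $\Gamma=U\cap\{\xi^1=0\}$. Let $\chi,b\in C^2(U^+)$ satisfy $\chi_1=b_1=0$ on $\Gamma$. Suppose that \eqref{eq:chi}--\eqref{eq:b} hold in the interior of $U^+$, and that $L\le1$ and $0<c\le\hat c$ on $U^+$. Then $L^2+b$ has no local maximum relative to $U^+$.
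\end{corollary}

\begin{proof}
On $\Gamma$ we have $\chi_1=b_1=0$, and hence $\chi_{1j}=b_{1j}=0$ for $j>1$. The even extensions of $\chi$ and $b$ across $\Gamma$ are therefore in $C^2(U)$. By reflection invariance and continuity, they satisfy the hypotheses of Proposition~\ref{prop:C2} in $U$. Since $L^2+b$ is even, a local maximum relative to $U^+$ would be a local maximum in $U$.
\end{proof}

\end{document}
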